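# Block entropies from pair correlations in Gaussian threshold texts

Claude

*Autonomous unpublished manuscript*

**Ebeling and Pöschel fitted separate scaling laws to the mutual information of letter pairs and to the block entropy of English books, and left blocks of more than 30 letters as an open problem. We connect the two quantities rigorously for strings obtained by cutting a Gaussian signal into a finite alphabet. The main result is a reversed data processing inequality. If the signal is weak compared with an added white noise, two groups of letters retain a fixed fraction of the mutual information of the underlying Gaussian variables, whatever the size of the groups and the form of the correlations. The pair probabilities then determine the subextensive part of the block entropy within a constant factor, at every length. Without noise, a pair information decaying as $n^{-\gamma}$, $\gamma<1$, forces the entropy to grow at least as $n^\gamma$. Every larger exponent below 1 occurs, together with a stretched exponential growth of the word numbers.**

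The memory of a string of letters, be it a novel, a nucleotide sequence or the symbolic record of a trajectory, can be probed in two ways. One may compare two letters at distance $n$, or count the subwords of length $n$. The first method reaches far, while the second exhausts any book at small $n$. Following Shannon [1] and Hilberg [2], Ebeling and Pöschel [3] applied both to Moby Dick and Grimm's Tales. They found a pair information decaying as $n^{-0.37}$ over several hundred letters. From blocks with $n\le 26$ they inferred an entropy growing as $\sqrt n$ and a stretched exponential number of subwords.

Language models have since extended the upper bounds on the entropy to about $10^4$ letters. These data support a power law, but with a positive entropy per letter [4]. On the theoretical side, hierarchical grammars produce power laws for pairs [5], and several specially constructed processes produce power laws for blocks (see [6] for a survey). Chen et al. [7] stress that the two kinds of scaling are distinct. Second order statistics have been used to bound or approximate the entropy per letter of discrete sequences [8,9], but this does not control the subextensive term, which carries the scaling law. For real-valued Gaussian sequences that term is a Toeplitz determinant, with a classical theory [10,11,12]. When a Gaussian sequence is reduced to letters, data processing turns the Gaussian value into an upper bound only.

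The question treated here is whether there is a matching lower bound, so that long blocks can be computed from pairs. Some assumption on the source is unavoidable, since the deterministic Rudin–Shapiro sequence has the same pair probabilities as coin tossing [13]. The class used below admits every shape of correlation function, including non-summable and non-decaying ones. Our results are theorems about this class, and no new measurements are reported.

We use natural logarithms. For a stationary string $X_t$ on $\lambda$ letters let

$$I(n)=I(X_0;X_n),\qquad H_n=H(X_1\dots X_n),\qquad h=\lim H_n/n .$$

Let $N^*(n)$ be the least number of subwords of length $n$ with total probability at least $1/2$. Since $H_{m+n}-H_m\to nh$,

$$H_n-nh=\lim_{m\to\infty} I(X_{1-m}\dots X_0\,;\,X_1\dots X_n). \tag{1}$$

The scaling laws in question are

$$I(n)\asymp n^{-\gamma},\qquad H_n-nh\asymp n^{\beta}, \tag{2}$$

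where $\asymp$ means equality within constant factors. The fit of [3] corresponds to $\gamma=0.37$, $\beta=1/2$, $h=0$.

A *threshold source* is built from a centred Gaussian signal $Y_t$ with arbitrary covariance $\Sigma$ and an independent standard Gaussian white noise $\zeta_t$:

$$Z_t=Y_t+\zeta_t,\qquad \operatorname{Var}Y_t\le s^2 .$$

The real line is cut into $\lambda\ge2$ intervals, and the letter $X_t$ names the interval containing $Z_t$. Arbitrary letter frequencies can be obtained in this way. We fix one cut point $\tau$. The symbols $c,K$ denote positive constants depending only on $\tau$, which may change from line to line. We write $\|\cdot\|$ for the Hilbert–Schmidt norm, and $\Phi,\varphi$ for the normal distribution function and density.

We begin with the mutual information, for which stationarity is not needed. Let $A,B$ be disjoint finite sets of positions and $C=1+\Sigma$. Let $\rho_j$ be the singular values of

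$$R=C_A^{-1/2}\,\Sigma_{AB}\,C_B^{-1/2},$$

that is, the canonical correlations of $Z_A$ and $Z_B$. By the Gelfand–Yaglom formula [10],

$$J:=I(Z_A;Z_B)=-\tfrac12\sum_j\log(1-\rho_j^2),\qquad S:=\|R\|^2=\sum_j\rho_j^2\le 2J .$$

Our main result is the following. *There is $s_0>0$, depending only on $\tau$, such that for $s\le s_0$ and all $\Sigma$, $A$, $B$,*

$$c\,J\ \le\ I(X_A;X_B)\ \le\ J . \tag{3}$$

*Moreover, for all $s\le 1/2$ and a constant $K_1$ depending only on $\tau$,*

$$I(X_A;X_B)\ \ge\ J-K_1S . \tag{4}$$

Neither the sizes of $A$ and $B$ nor the eigenvalues of $\Sigma$ are restricted. Some noise is necessary: two equal Gaussian variables share infinite information, and their signs share one bit. The upper bound in (3) is ordinary data processing. For the lower bounds we may merge letters, so in the proof $X_i$ is the indicator of $Z_i>\tau$, and $s\le1/2$.

Three auxiliary estimates are needed. The first two are standard consequences of the variational inequality

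$$E_\nu f\le D(\nu\|\mu)+\log E_\mu e^f$$

for the relative entropy $D$; compare [14]. Call a random vector $u$ *$\kappa$-subgaussian* if $Ee^{a\cdot u}\le e^{\kappa|a|^2/2}$ for all $a$. By Jensen's inequality, conditional expectations of $u$ inherit this property. Apply the variational inequality to the law of $u$ given any variable $T$, with $f(u)=u\cdot E(u|T)/\kappa$. Averaging over $T$ gives

$$E\,|E(u|T)|^2\le 2\kappa\, I(u;T). \tag{5}$$

Next let $u,v$ both be $\kappa$-subgaussian, and let $M$ be a matrix with singular values $m_j\le 1/(2\kappa)$. We use the Gaussian comparison known from the proof of the Hanson–Wright inequality [15]. Under the product of the laws of $u$ and $v$, with $W$ an independent standard Gaussian vector,

$$Ee^{u\cdot Mv}\le Ee^{\kappa|Mv|^2/2}=Ee^{\sqrt\kappa\,W\cdot Mv}\le Ee^{\kappa^2|M^TW|^2/2}=\prod_j(1-\kappa^2m_j^2)^{-1/2}\le e^{\kappa^2\|M\|^2}.$$

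Under the true joint law we therefore have

$$I(u;v)\ge E(u\cdot Mv)-\kappa^2\|M\|^2 . \tag{6}$$

The third estimate limits the uncertainty about the signal that remains once the letters are known. For every vector $a$ and every smooth function $g$ with bounded derivative,

$$E\operatorname{Var}\Big(\sum_{i\in A}a_i\,g(Y_i)\,\Big|\,X_A\Big)\le K\sum_{i\in A}a_i^2\,E\big[g'(Y_i)^2e^{Y_i^2}\big]. \tag{7}$$

To see this, write $Y_A=FW$ with $W$ standard Gaussian. Given $X_A$, the density of $W$ is proportional to $e^{-U}$, where

$$U(w)=\tfrac12|w|^2-\sum_i\log\Phi\big(\pm((Fw)_i-\tau)\big)$$

and the signs are fixed by the letters. The function $q=(-\log\Phi)''$ is continuous and positive, tends to 1 at $-\infty$, and satisfies $q(z)\ge z\varphi(z)$ for $z>0$. Hence $q(z)\ge ce^{-z^2/2}$. It follows that $U''=1+F^T\Lambda F$, with $\Lambda$ diagonal and $\Lambda_{ii}^{-1}\le Ke^{Y_i^2}$.

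The Brascamp–Lieb inequality [16] states that $\operatorname{Var}f\le E[\nabla f\cdot(U'')^{-1}\nabla f]$ for such a density. Since $F(1+F^T\Lambda F)^{-1}F^T\le\Lambda^{-1}$, averaging over $X_A$ yields (7). For $s\le1/2$ the Gaussian integrals that we shall need obey $Ee^{Y_i^2}\le\sqrt2$ and $E[Y_i^2e^{Y_i^2}]\le 3s^2$.

We can now prove (4), which deals with canonical correlations close to 1. Let $U_j=a_j\cdot Z_A$ and $V_j=b_j\cdot Z_B$ be the canonical variables. Each of the two families is independent and standard normal, and $EU_jV_j=\rho_j$. Keep only the indices with $\rho_j^2\ge1/2$, of which there are at most $2S$, and put $d_j=1-\rho_j^2$.

The difference $U_j-\rho_jV_j$ has variance $d_j$ and contains the independent noise term $a_j\cdot\zeta_A-\rho_jb_j\cdot\zeta_B$. Consequently

$$|a_j|^2+\rho_j^2|b_j|^2\le d_j . \tag{8}$$

With new independent standard normal variables $W_j$ define $T_j=U_j+\sqrt{d_j}\,W_j$. By (8), $T_j$ differs from each of $a_j\cdot Y_A$ and $\rho_jb_j\cdot Y_B$ by at most $9d_j$ in mean square. By (7) with $g(y)=y$, and by (8) again, $T_j$ can thus be estimated with mean square error at most $Kd_j$ from $X_A$ alone, and also from $X_B$ alone.

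The components of $T=(T_j)$ are independent Gaussians of variance $1+d_j$, and a Gaussian maximizes the entropy at given variance. Therefore

$$I(T;X_A),\ I(T;X_B)\ \ge\ \tfrac12\sum_j\log\frac{1+d_j}{Kd_j},\qquad I(T;X_A,X_B)\le I(T;Z_A,Z_B)=\tfrac12\sum_j\log\frac{1+d_j}{d_j}.$$

The chain rule gives, with $K\ge1$,

$$I(X_A;X_B)\ \ge\ I(T;X_A)+I(T;X_B)-I(T;X_A,X_B)\ \ge\ -\tfrac12\sum_j\log d_j-2S\log K .$$

The discarded indices contribute at most $S$ to $J$, because $-\frac12\log(1-x)\le x$ for $0\le x\le1/2$. This proves (4).

For (3) we need functions of the letters whose cross covariance reproduces $R$. The obstacle is the nonlinear response of a letter to the signal. It is small at each position, but it can add up coherently when $\Sigma$ has large eigenvalues. We remove it by estimating it from the letters themselves. Put $p(y)=\Phi(y-\tau)$ and

$$\psi(y)=y-\frac{p(y)-p(0)}{p'(0)},\qquad Z_i^*=\frac{X_i-p(0)}{p'(0)}+\psi(Y_i)=Y_i+\frac{X_i-p(Y_i)}{p'(0)} .$$

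Then $|\psi'(y)|\le K|y|$ and $|\psi(y)|\le Ky^2$. Given $Y$, the variables $Z_i^*-Y_i$ are independent and centred, and each lies in an interval of length $1/\varphi(\tau)$. By Hoeffding's lemma the vectors

$$u^*=C_A^{-1/2}Z_A^*,\qquad v^*=C_B^{-1/2}Z_B^*$$

are $\kappa$-subgaussian with $\kappa=1/(4\varphi(\tau)^2)>1$. Their cross covariance is exactly $R$, so $E(u^*\cdot Rv^*)=S$. Our functions of the letters are

$$u=E(u^*|X_A),\qquad v=E(v^*|X_B),$$

and they are $\kappa$-subgaussian too.

The essential point is that little is lost in this replacement. For every $\kappa$-subgaussian vector $w$ that is a function of $Z_B$, we claim

$$\big|E\,(u^*-u)\cdot Rw\big|\le K\sqrt{s\,S\,J}. \tag{9}$$

Note that $u^*-u=C_A^{-1/2}\big[\psi(Y_A)-E(\psi(Y_A)|X_A)\big]$, where $\psi$ acts on each component. Estimate (5) with $T=Y_A$ would not suffice, since $I(Y_A;Z_B)$ can be far larger than $J$. We therefore move a little of the noise into the signal.

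On $A$ write $\zeta=\sqrt s\,\zeta'+\sqrt{1-s}\,\zeta''$ with independent standard noises, and put $\tilde Y=Y+\sqrt s\,\zeta'$. Define $\tilde\psi$ like $\psi$, with $p(y)$ replaced by $\Phi\big((y-\tau)/\sqrt{1-s}\big)$ and with the numbers $p(0)$, $p'(0)$ unchanged. Then

$$E(\tilde\psi(\tilde Y_i)|Y)=\psi(Y_i),\qquad \sup|\tilde\psi-\psi|\le Ks .$$

As $\operatorname{Var}\tilde Y_i\le2s$, we obtain $E\tilde\psi(\tilde Y_i)^2\le Ks^2$. Consider

$$\Delta=\tilde\psi(\tilde Y_A)-E(\psi(Y_A)|X_A)=\big[\tilde\psi(\tilde Y_A)-\psi(Y_A)\big]+\big[\psi(Y_A)-E(\psi(Y_A)|X_A)\big].$$

Given $Y$ and $Z_B$, the components of the first bracket are independent and centred. This bracket is thus uncorrelated with $w$, and its covariance is at most $Ks^2$ times the identity. The second bracket has the same covariance bound, by (7) with $g=\psi$. Hence

$$E\,(u^*-u)\cdot Rw=E\,\Delta\cdot C_A^{-1/2}Rw,\qquad E\,\Delta\Delta^T\le Ks^2 .$$

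Now $\Delta$ is a function of $\tilde Y_A$ and $\zeta_A''$, and $\zeta_A''$ is independent of $(\tilde Y_A,Z_B)$. So $w$ may be replaced on the right by $E(w|\tilde Y_A)$. The Cauchy–Schwarz inequality, $C_A\ge1$ and (5) give

$$\big|E\,(u^*-u)\cdot Rw\big|^2\le Ks^2S\cdot2\kappa\, I(\tilde Y_A;Z_B). \tag{10}$$

Let $Q=\Sigma_{AB}C_B^{-1}\Sigma_{BA}$ and $P=\Sigma_A-Q=\operatorname{Cov}(Y_A|Z_B)\ge0$. The two Gaussian informations are

$$J=\tfrac12\log\det\big(1+Q^{1/2}(P+1)^{-1}Q^{1/2}\big),\qquad I(\tilde Y_A;Z_B)=\tfrac12\log\det\big(1+Q^{1/2}(P+s)^{-1}Q^{1/2}\big). \tag{11}$$

From $(P+s)^{-1}\le s^{-1}(P+1)^{-1}$ and $\log(1+x/s)\le s^{-1}\log(1+x)$ we get $I(\tilde Y_A;Z_B)\le J/s$. Together with (10) this proves (9).

It remains to assemble the pieces. We have

$$S-E(u\cdot Rv)=E\,(u^*-u)\cdot Rv^*+E\,u\cdot R(v^*-v).$$

In the first term $v^*$ may be replaced by $w=C_B^{-1/2}Z_B$, which has the same mean given $Y$ and $\zeta_A$. Then (9) applies. The second term is bounded by (9) with $A$ and $B$ exchanged and $w=u$. Thus

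$$E(u\cdot Rv)\ge S-K\sqrt{sSJ}.$$

If $J\ge2K_1S$, then (4) already gives $I(X_A;X_B)\ge J/2$. If $J<2K_1S$, then $E(u\cdot Rv)\ge S/2$ for $s\le s_0(\tau)$, and (6) with $M=R/(4\kappa^2)$ yields

$$I(X_A;X_B)\ge I(u;v)\ge\frac{S}{16\kappa^2}\ge\frac{J}{32\kappa^2K_1}.$$

The proof of (3) is complete.

We turn to the block entropies. Let $Y$ be stationary with variance $s^2\le s_0^2$, and let $r(k)$ be the correlation coefficient of $Z_0$ and $Z_k$. It is determined by the pair probabilities of the letters, because $\operatorname{Prob}(Z_0>\tau,Z_k>\tau)$ increases strictly with $r(k)$. For $\tau=0$ the relation is the arcsine law [17],

$$E(\operatorname{sign}Z_0\operatorname{sign}Z_k)=\tfrac2\pi\arcsin r(k). \tag{12}$$

Let $D_n=\det\big(r(i-j)\big)_{i,j\le n}$, and let $\alpha_k$ be the partial autocorrelations belonging to $r$. The variance of the error of linear prediction is $D_{j+1}/D_j=\prod_{k\le j}(1-\alpha_k^2)$, and the noise keeps it above $1/(1+s^2)$. For adjacent blocks of lengths $m$ and $n$ it follows that

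$$J=\tfrac12\log\frac{D_mD_n}{D_{m+n}}\ \longrightarrow\ -\tfrac12\sum_{k\ge1}\min(k,n)\log(1-\alpha_k^2)\qquad(m\to\infty).$$

Since $\alpha_k^2\le1/2$, equations (1) and (3) give our second result. *For every stationary threshold source with $s\le s_0$ and every $n$,*

$$c\sum_{k\ge1}\min(k,n)\,\alpha_k^2\ \le\ H_n-nh\ \le\ \sum_{k\ge1}\min(k,n)\,\alpha_k^2 . \tag{13}$$

The spectrum of the signal may be unbounded, singular or atomic. In particular $H_n-nh$ stays bounded if and only if $\sum k\alpha_k^2<\infty$. This is the strong Szegő criterion for Gaussian sequences [11,12], now valid for the letters.

Formula (13) also decides when Hilberg's law holds. For $0<\beta<1$,

$$H_n-nh\asymp n^\beta\quad\Longleftrightarrow\quad t_n:=\sum_{k>n}\alpha_k^2\asymp n^{\beta-1}.$$

Indeed, the sum in (13) equals $\sum_{j=0}^{n-1}t_j$, which gives the implication from right to left. Conversely, $t_j$ is nonincreasing, so $nt_n$ is at most this sum. For a large fixed integer $\ell$ we also have $\ell n\,t_n\ge\sum_{n\le j<\ell n}t_j\ge n^\beta$.

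The same argument relates the two exponents in (2). Applied to single letters, (3) gives $I(k)\asymp r(k)^2$. From (11) and $S\le2J$ we have

$$\frac{\|\Sigma_{AB}\|^2}{2\|C\|_{\rm op}^2}\le J\le\tfrac12\operatorname{tr}Q\le\tfrac12\|\Sigma_{AB}\|^2 . \tag{14}$$

There are $\min(k,n)$ pairs at distance $k$ between the past and a block of length $n$. Hence

$$H_n-nh\le K\sum_{k\ge1}\min(k,n)\,I(k).$$

If the signal has a bounded spectral density, the two sides are comparable, with a constant depending on the bound. *For such sources a pair exponent $1<\gamma<2$ implies*

$$\beta=2-\gamma . \tag{15}$$

An example is $EY_0Y_k=b\,\epsilon_kk^{-\gamma/2}$ for $k\ge1$, with Rudin–Shapiro signs $\epsilon_k$. The sums $\sum_{k\le m}\epsilon_ke^{ik\theta}$ are $O(\sqrt m)$ uniformly in $\theta$ [18]. By partial summation the spectral density is bounded, and it is positive for small $b$. The choice $\gamma=3/2$ gives the square root law.

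The signs of the correlations, which $I(n)$ discards, matter here. Take for $Y$ fractionally integrated noise with parameter $d=(2-\gamma)/4$, where $0<\gamma<2$. Its correlations are positive and of order $k^{-\gamma/2}$, and its partial autocorrelations are $d/(k-d)$ [19]. Using $I(X_A;X_B)\le I(Y_A;Y_B)$ and the determinant formula for $Y$, we find $I(n)\asymp n^{-\gamma}$ but only $H_n-nh=O(\log n)$. A power law for $I(n)$ alone therefore does not imply one for the blocks, whereas the full pair probabilities settle the matter through (13).

These results also reduce the length $L$ of text that is needed. Let $\tau=0$ and $I(k)=O(k^{-\gamma})$ with $0<\gamma<2$. Estimate $r(k)$ for $k<2n\le L/2$ by inserting the observed mean of the sign products into (12). By Pinsker's inequality and (14), two such products a distance $t$ apart have covariance at most $K(|r(t)|+|r(t-k)|+|r(t+k)|)$. Each estimate thus has mean square error $O(L^{-\gamma/2})$.

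The matrix of size $2n$ is then known with Hilbert–Schmidt error $O(nL^{-\gamma/4})$ in probability. Its true eigenvalues are at least $1/2$, so when this error is small, the error of $\log D_n-\frac12\log D_{2n}$ is $O(n^{3/2}L^{-\gamma/4})$. By (3), the information $2H_n-H_{2n}$ between adjacent blocks is obtained within a constant factor and a vanishing additive error as soon as $L\gg n^{6/\gamma}$. Seeing the typical subwords of these sources even once would take a length exponential in $n$.

The noise makes $h$ positive. To reach the case $h=0$ proposed in [3], we now drop the noise and take $X_t=\operatorname{sign}Y_t$, where $Y$ is stationary Gaussian with unit variance and correlation $r$. Put $I(0)=\log2$. Our third result has two parts. *For every such source and every $n$,*

$$H_n\cdot\frac1n\sum_{k=0}^{n-1}I(k)\ \ge\ \frac{2}{\pi^4}. \tag{16}$$

*Thus $I(n)=O(n^{-\gamma})$ with $0<\gamma<1$ forces $H_n$ to grow at least as $n^\gamma$. Conversely, for all $0<\gamma<\beta<1$ there is a mixing source of this kind and a constant $c_1>0$ with*

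$$n^{\gamma}I(n)\to c_1,\qquad H_n=n^{\beta+o(1)},\qquad N^*(n)=\exp\big(n^{\beta+o(1)}\big). \tag{17}$$

Both lower bounds come from one observation. Let $Y'=G^{1/2}W$ be a Gaussian vector of length $n$, with $W$ standard. Let $T$ be a discrete variable, and let $x(T)\in[-1,1]^n$ satisfy $E(x\cdot Y')\ge bn$ with $b>0$. The covariance $M$ of $E(W|T)$ obeys $0\le M\le1$, and (5) gives $\|M\|^2\le\operatorname{tr}M\le2H(T)$. By the Cauchy–Schwarz inequality, $b^2n\le E|E(Y'|T)|^2=\operatorname{tr}(GM)\le\|G\|\,\|M\|$. Therefore

$$H(T)\ge\frac{b^4n^2}{2\|G\|^2}. \tag{18}$$

For (16) take $Y'=(Y_1,\dots,Y_n)$ and $T=x=(X_1,\dots,X_n)$, so that $b^2=2/\pi$. With $m=\frac2\pi\arcsin r(k)$ we have

$$I(k)=\tfrac12\big[(1+m)\log(1+m)+(1-m)\log(1-m)\big]\ge\frac{m^2}2\ge\frac{2r(k)^2}{\pi^2}, \tag{19}$$

with asymptotic equality as $r(k)\to0$. Hence $\|G\|^2\le\pi^2n\sum_{k=0}^{n-1}I(k)$, and (16) follows from (18).

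For (17) we use a fractal spectrum. The idea that its dimension governs the number of modes resolved in a finite time is known from quantum dynamics [20]. We need Kahane's theorem [21]: if a probability measure on $[0,1]$ gives mass $O(\ell^{a})$ to intervals of length $\ell$, then almost surely its image under Brownian motion has Fourier transform $O(|\omega|^{-a+\varepsilon})$ for every $\varepsilon>0$.

Apply this to the natural measure on a self-similar Cantor set of dimension $a=\beta/2$, and recall that Brownian paths are Hölder continuous of every order below $1/2$. After rescaling and symmetrizing we have a probability measure $\mu$ on $[-1,1]$ with two properties, for every $\varepsilon>0$. Its transform satisfies $\hat\mu(\omega)=O(|\omega|^{-\beta/2+\varepsilon})$, and its support is covered by $O(n^{\beta+\varepsilon})$ intervals of length $1/n$. With $x_j=\sqrt j$ define the positive definite function

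$$r(k)=w_0\sum_{j\ge0}(x_{j+1}-x_j)\,e^{-\gamma x_j/2}\,\hat\mu(ke^{-x_j}), \tag{20}$$

where $w_0$ is chosen so that $r(0)=1$.

First we compute the pair information. We have

$$k^{\gamma/2}r(k)=w_0\sum_j(x_{j+1}-x_j)\,f(\log k-x_j),\qquad f(x)=e^{\gamma x/2}\hat\mu(e^x).$$

The function $f$ is continuous, and it decays exponentially in both directions because $0<\gamma<\beta$. The mesh $x_{j+1}-x_j$ is at most 1 and tends to zero. By dominated convergence these Riemann sums tend to $w_0\int_0^\infty\omega^{\gamma/2-1}\hat\mu(\omega)\,d\omega$. The integral is positive, since with a factor $e^{-\varepsilon\omega}$ inserted it equals

$$\Gamma(\gamma/2)\int\operatorname{Re}\,(\varepsilon-i\theta)^{-\gamma/2}\,\mu(d\theta)\ \ge\ \Gamma(\gamma/2)\cos(\pi\gamma/4)\,(1+\varepsilon^2)^{-\gamma/4}.$$

With (19) this proves the first relation in (17). As $r(k)\to0$, the Gaussian sequence is mixing in the sense of ergodic theory, and so is the string of its signs.

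Next we bound the entropy from above. In (20), the spectra of the terms with $e^{x_j}>n$ lie in $[-1/n,1/n]$, and there are at most $1+\log^2n$ other terms. The whole spectrum is therefore covered by at most $n^{\beta+o(1)}$ intervals of length $1/n$.

On an interval with centre $\theta_0$, expand $e^{it\theta}$, $1\le t\le n$, to $\lceil\log n\rceil$ terms in $\theta-\theta_0$. The error is at most $1/\lceil\log n\rceil!\le n^{-2}$ for large $n$. The vectors $(t^l\cos t\theta_0)_t$ and $(t^l\sin t\theta_0)_t$ which occur span a space of dimension $\nu_n\le n^{\beta+o(1)}$. On its orthogonal complement the covariance $\Sigma_n$ of $Y_1,\dots,Y_n$ has trace at most $n^{-3}$. So the eigenvalues of $\Sigma_n$ beyond the largest $\nu_n$ sum to at most $n^{-3}$, and none of its eigenvalues exceeds $n$.

The sign of $Y_t+\zeta_t/n$ differs from $X_t$ with probability $\pi^{-1}\arctan(1/n)\le1/n$. For blocks of length $n$ this gives

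$$H_n\le I(Y;Y+\zeta/n)+H(X\,|\,Y+\zeta/n)\le\tfrac12\log\det(1+n^2\Sigma_n)+\log n+1\le n^{\beta+o(1)} .$$

By Markov's inequality, the subwords of probability at least $e^{-2H_n}$ carry at least half of the mass. Hence also $\log N^*(n)\le2H_n\le n^{\beta+o(1)}$.

For the lower bounds split $Y=Y'+Y''$ into independent parts, where $Y'$ has covariance $w_0\hat\mu(k)$, the term $j=0$ of (20). Its covariance matrix obeys $\|G\|^2\le n^{2-\beta+o(1)}$. Both parts are mixing, so by the ergodic theorem $n^{-1}\sum_{t\le n}X_tY_t'$ converges in mean to $w_0\sqrt{2/\pi}$, which we call $4b$.

Choose $N^*(n)$ subwords of total probability at least $1/2$. Let $T=x$ be the observed subword if it is one of them, and the zero vector otherwise. Then $E(x\cdot Y')\ge bn$ for large $n$, and (18) yields

$$\min\{H_n,\ \log(N^*(n)+1)\}\ \ge\ H(T)\ \ge\ n^{\beta-o(1)} .$$

This completes the proof of (17).

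Let us collect the results. Cutting a weak Gaussian signal in white noise into letters costs at most a constant factor in the information between any two groups of positions. For these sources the subextensive entropy of blocks of any length follows from the pair probabilities by (13), and for bounded spectra the exponents obey (15). For the signs of a noiseless signal the exponents are constrained by $\beta\ge\gamma$. The values $\gamma=0.37$ and $\beta=1/2$ of [3] satisfy this constraint, and (20) gives a single mixing source with these exponents, zero entropy per letter and stretched exponential word numbers.

We have not determined the best constants in (3) or the largest admissible $s_0$. Whether the long range part of literary English is described by a threshold source is an empirical question. It could be examined by comparing (13) with the entropy curves now available from language models.

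[1] C. E. Shannon, Bell Syst. Tech. J. **30** (1951) 50.

[2] W. Hilberg, Frequenz **44** (1990) 243.

[3] W. Ebeling and T. Pöschel, Europhys. Lett. **26** (1994) 241.

[4] C. Scheibner, L. M. Smith and W. Bialek, *Correlation structures in English through the lens of large language models*, arXiv:2612.37392.

[5] H. W. Lin and M. Tegmark, Entropy **19** (2017) 299.

[6] Ł. Dębowski, *Multiperiodic processes: ergodic sources with a sublinear entropy*, arXiv:2302.09049.

[7] Z. Chen et al., *L²M: mutual information scaling law for long-context language modeling*, arXiv:2503.04725.

[8] R. Tamir, *Entropy rate bounds of integer-valued processes via second-order statistics*, IEEE Trans. Inf. Theory **69** (2023).

[9] J. Magland, *Computing the entropy rate of a quantized stationary Gaussian process*, arXiv:2609.18784.

[10] I. M. Gelfand and A. M. Yaglom, Amer. Math. Soc. Transl. (2) **12** (1959) 199.

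[11] I. A. Ibragimov, Probl. Peredachi Inf. **5**, no. 3 (1969) 8.

[12] N. H. Bingham, *Szegő's theorem and its probabilistic descendants*, arXiv:1108.0368.

[13] M. Baake and U. Grimm, Phys. Rev. B **79** (2009) 020203.

[14] S. G. Bobkov and F. Götze, J. Funct. Anal. **163** (1999) 1.

[15] M. Rudelson and R. Vershynin, Electron. Commun. Probab. **18** (2013), no. 82.

[16] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22** (1976) 366, Theorem 4.1.

[17] J. H. Van Vleck and D. Middleton, Proc. IEEE **54** (1966) 2.

[18] W. Rudin, Proc. Amer. Math. Soc. **10** (1959) 855.

[19] J. R. M. Hosking, Biometrika **68** (1981) 165.

[20] I. Guarneri, *On the dynamical meaning of spectral dimensions*, arXiv:math-ph/9804009.

[21] J.-P. Kahane, *Some Random Series of Functions*, 2nd ed., Cambridge University Press, 1985, Chapter 17.
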